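\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\title{On large BCFW shifts of gravity integrands\\ without color-kinematic duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Boels and Isermann argued that gravity loop integrands behave like tree amplitudes under a large Britto-Cachazo-Feng-Witten (BCFW) shift routed along shortest paths. They assumed color-kinematic duality at loop level and three further technical conditions. Here the statement is proven with none of these assumptions. For any local theory of massless particles in five or more dimensions, and any number of loops and legs, we construct an integrand which has the correct unitarity cuts and inherits any tree level bound $z^w$ with $w\geq-2$. This covers pure Einstein gravity and its $1/z^2$ falloff. The integrand has linear poles of light-cone type, and we show that it cannot in general be made local. For transverse polarizations, where trees grow as $z^2$, the smallest growth of a local four-graviton integrand with the same routing is exactly $z^{2\lfloor L/2\rfloor+2}$ in Einstein gravity at $L\geq8$ loops in six or more dimensions. The lower bound also holds in supergravity, whether or not the integrand is a double copy.
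\end{abstract}

\section{Introduction}

Every vertex of Einstein gravity carries two powers of momentum, so individual Feynman graphs grow quickly when momenta become large. A central question in perturbative quantum gravity is how much of this growth survives in the sum over graphs. At tree level there is one limit in which the answer is known completely. Under a BCFW shift \cite{BCFW} two external momenta go to infinity with a parameter $z$. Single graphs then grow with a power of $z$ that increases with the number of legs. The amplitude obeys a bound independent of that number, and for suitable polarizations it falls as $1/z^2$ \cite{BBC,AHK}.

Boels conjectured that loop integrands of gauge theory and gravity scale like the corresponding trees \cite[Suspicion 1.1]{Boels}. He treated gauge theory in a light-cone gauge, with the shift routed along a shortest path in each graph. For gravity, Boels and Isermann \cite{BI} reached the same conclusion from the double copy \cite{BCJ1,BCJ2} under four assumptions:
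\begin{enumerate}
\item[(I)] color-dual numerators exist at loop level;
\item[(II)] cubic scalar theories span the solutions of the associated linear problem;
\item[(III)] their integrands never show improved scaling that Yang-Mills theory lacks;
\item[(IV)] the generalized gauge transformations used do not affect the double copy.
\end{enumerate}

Later work has given reasons to avoid these assumptions. In pure Yang-Mills theory, local and globally color-dual numerators are obstructed at two loops and four points \cite{EMP}, and in dimension-independent form at one loop and six points \cite{Sung}. A numerical study of a one-loop double-copy integrand found at best $z^0$, and left open whether an equivalent integrand does better \cite[section 2.2]{Farrow}. Recursion for gravity integrands has been explored at one loop \cite{BL,Farrow}, and behavior at infinity has been studied to high loop order on individual cuts \cite{EHPT}. We know of no unconditional all-loop result for the full gravity integrand.

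This article contains two results. Theorem \ref{th:lift} removes (I)--(IV): tree level bounds carry over to all loop orders using only locality and factorization of trees. The theory need not be a double copy. Like the gauge theory integrands which are the input of \cite{BI}, the integrand has poles linear in the loop momenta. Theorem \ref{th:local} shows that the conjecture is false if numerators are required to be polynomial, and determines the optimal exponent in that case.

Section \ref{sec:rev} fixes the definitions. In section \ref{sec:trees} tree amplitudes are turned into Feynman rules whose dependence on $z$ is explicit. These are applied to loops in section \ref{sec:loops}. Local integrands are treated in section \ref{sec:local}, and section \ref{sec:disc} discusses the scope of the results. Two lemmas are proven in the appendices.

\section{Review of concepts}\label{sec:rev}

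\subsection{BCFW shifts in light-cone variables}\label{sec:lc}

All momenta are complex and incoming, there are $n\geq4$ external legs, and factors of $i$ are absorbed into the amplitudes. For a set $S$ write $k_S=\sum_{i\in S}k_i$. The shift is
\begin{equation}
\hat p_1=p_1+zq,\qquad \hat p_2=p_2-zq,\qquad q^2=q\cdot p_1=q\cdot p_2=0 ,
\end{equation}
and $P=p_1+p_2$. The external kinematics is generic. In particular $P^2\neq0$, and $q\cdot p_S\neq0$ for every nonempty proper subset $S$ of $\{3,\dots,n\}$.

Choose a null vector $\bar q$ orthogonal to $p_1,p_2$ with $q\cdot\bar q=1$, and decompose
\begin{equation}
k=k^-q+k^+\bar q+k_\perp,\qquad k^2=2k^+\big(k^--\omega(k)\big),\qquad \omega(k)=-\frac{k_\perp^2}{2k^+}.
\end{equation}
Here $k^+=q\cdot k$. The shift changes only minus components.

A leg with $k^+\neq0$ will be called \emph{ordinary}. Its states are built from the vectors $e-q\,(e\cdot k)/k^+$, with $e$ transverse, and the spinors $(\gamma\cdot k)\chi$, with $(\gamma\cdot q)\chi=0$. These wave functions are polynomial in $k_\perp$, $k^+$ and $1/k^+$. The pairing that sums over them depends only on $k^+$.

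Legs 1 and 2 are not ordinary. Their states are defined using the null rotations
\begin{equation}
\Lambda_b:\quad k^+\to k^+,\quad k_\perp\to k_\perp+k^+b,\quad k^-\to k^--b\cdot k_\perp-\tfrac12b^2k^+ .
\end{equation}
A state of momentum $p_1$ is carried to $p_1+\alpha q$ by $b=-\alpha p_2/(p_1\cdot p_2)$. A state of momentum $p_2$ is carried to $p_2+\beta q$ by $b=-\beta p_1/(p_1\cdot p_2)$. For $\alpha=-\beta=z$ this gives the usual shifted polarizations.

The two rotations commute. The second does not change the state of leg 1, since it is a translation in the little group of that leg. An amplitude at
\begin{equation}\label{eq:ab}
\alpha=z,\qquad\beta=c-z
\end{equation}
is therefore a BCFW-shifted amplitude whose other legs have been moved by a $z$-independent Lorentz transformation. Bounds at large $z$ thus hold for any fixed $c$.

\subsection{Tree amplitudes}

A \emph{channel} of an amplitude or a vertex is a partition $S|S^c$ of its legs with at least two on each side. We consider Lorentz invariant theories of massless particles in $D\geq5$ dimensions whose tree amplitudes $M$ have the two standard properties:
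\begin{itemize}
\item \emph{Locality.} The product $M\prod_{\rm channels}k_S^2$ is polynomial in momenta and wave functions.
\item \emph{Factorization.} At a generic point of $k_S^2=0$ the residue of $M$ is $\sum_{\rm states}M_LM_R$.
\end{itemize}

In Einstein gravity, Arkani-Hamed and Kaplan \cite{AHK} showed that $M=\mathcal O(z^w)$ at all multiplicities, with $w$ depending only on the polarizations of legs 1 and 2. The values range from $-2$ to $6$. In particular:
\begin{equation}\label{eq:ahk}
\begin{array}{ll}
w=-2&\text{if }\varepsilon_1^{\mu\nu}=q^\mu q^\nu,\text{ for any }\varepsilon_2,\\
w=2&\text{if }\varepsilon_1,\varepsilon_2\text{ are orthogonal to }p_1,p_2,q,\bar q .
\end{array}
\end{equation}

\subsection{Integrands, routings and cuts}\label{sec:def}

Graphs are connected, have vertices of valence at least three, and have no internal line whose momentum is identically $0$ or $\pm p_i$. A graph is \emph{proper} if no channel of a vertex carries one of these momenta either. An improper graph contains a scaleless subgraph attached at a single vertex, namely a tadpole or an on-shell self-energy.

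A \emph{term} consists of a graph, a choice of loop momenta $\ell_1,\dots,\ell_L$ and an expression
\begin{equation}
\frac{N}{\prod_e(k_e+f_e\,zq)^2}.
\end{equation}
The $k_e$ are integer combinations of the unshifted external momenta and the $\ell_j$, which form an integer basis of loop momenta. The numbers $f_e$ form a unit flow from leg 1 to leg 2, called the \emph{routing}. Lines with $f_e\neq0$ are \emph{hard} and the others are \emph{soft}. As in \cite{Boels,BI}, a \emph{shortest-path routing} sends the whole flow along one path of minimal length. Ties may be broken in any way, and a graph may occur in several terms.

The numerator $N$ is a polynomial in the loop momenta, possibly divided by linear factors $q\cdot k$. Its coefficients are rational in $z$. A term is \emph{local} if $N$ is polynomial in the loop momenta.

Let $G$ be a proper one-particle irreducible $L$-loop graph in which no two lines carry the same momentum. To take the \emph{cut} $G$ of a sum of terms, consider each term and each way of contracting its graph onto $G$. Express the term in the momenta of $G$, remove the propagators of $G$, and add the results. A finite sum of terms is an \emph{integrand} if for every such $G$
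\begin{equation}\label{eq:cut}
\text{cut }G=\sum_{\rm states}\ \prod_{v\in G}M_v
\end{equation}
wherever the lines of $G$ are on shell and the remaining denominators are nonzero. This is the criterion of generalized unitarity \cite{BDDK,maxcut}, by which the double copy is also justified at loop level \cite{BDHK}. Large $z$ always means large $z$ at fixed generic loop momenta.

If $\Gamma$ contracts onto $G$, each line or channel of $\Gamma$ carries the momentum of a line or channel of $G$. Hence $\Gamma$ is proper whenever $G$ is. In particular, improper graphs contribute to no cut.

\section{BCFW shifts of vertices from tree amplitudes}\label{sec:trees}

The aim of this section is a set of vertices which do not depend on the minus components of internal momenta. Continuing off shell by dropping these components is familiar from \cite{CSW,Kosower}, and the relation between light-cone vertices and amplitudes is studied in \cite{Ponomarev,Serrani}. Aligning the light cone with the shift goes back to \cite{VY,AHK}.

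The observation used here is the following. Since $q\cdot p_1=0$, leg 1 can absorb any minus component and stay on shell. Conservation of this component then places no condition on the other legs. An on-shell amplitude containing leg 1 therefore determines a vertex for arbitrary off-shell momenta.

\subsection{Warmup: four points}

Let legs 1 and 2 be gravitons with polarization $q^\mu q^\nu$. The three-point amplitude of either with two ordinary gravitons is $\kappa(k^+)^2$ times the identity on their states. With $x=k_3^+=-k_4^+$, the two exchange graphs give
\begin{equation}\label{eq:warm}
\kappa^2x^4\left[\frac1{(\hat p_1+k_3)^2}+\frac1{(\hat p_1+k_4)^2}\right].
\end{equation}
This has the same poles in $z$ as the amplitude. The difference is a polynomial in $z$, which must vanish by \eqref{eq:ahk}. So no quartic vertex is needed.

The denominators in \eqref{eq:warm} are $\pm2zx+\mathcal O(1)$ whether or not $k_3$ and $k_4$ are on shell. The sum is therefore $\mathcal O(z^{-2})$ inside a loop as well.

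\subsection{Rephrasing tree amplitudes as Feynman rules}

The following types of on-shell configuration are needed.
\begin{center}
\begin{tabular}{ll}
$V$&three or more ordinary legs\\
$U_1$&leg 1 and two or more ordinary legs, with $\alpha=-\sum\omega(k_i)$\\
$U_2$&leg 2 and two or more ordinary legs, with $\beta=-\sum\omega(k_i)$\\
$W$&legs 1, 2 and two or more ordinary legs, with $\alpha=z$, $\beta=-z-\sum\omega(k_i)$\\
$Y$&ordinary legs only, with one channel of momentum $P$
\end{tabular}
\end{center}
In each case we require $k_S^+\neq0$ for all nonempty proper subsets $S$ of the ordinary legs, except for the distinguished channel of $Y$. Call a channel \emph{open} if its plus momentum is nonzero. The only other channels are $\{1,2\}$ in type $W$ and the distinguished one in type $Y$. Their invariant is the constant $P^2$.

A \emph{contact term} is a polynomial in the $k_{i\perp}$, the $k_i^+$ and the inverses of the nonvanishing $k_S^+$. In type $W$ it may also be polynomial in $z$. The configurations of a given type form an affine variety, and its regular functions are the restrictions of contact terms.

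\begin{lemma}\label{lem:red}
On each of these varieties, the invariants of the open channels vanish to first order on hypersurfaces with no common component. A regular function that vanishes on all of them is divisible by their product.
\end{lemma}

The proof is in appendix \ref{app:red}. This is where $D\geq5$ is used.

We now consider Feynman graphs \emph{without internal lines of vanishing plus momentum}. Each line contributes $1/k^2$ times the pairing of states. Each vertex contributes a contact term which depends on its type.

\begin{lemma}\label{lem:rules}
There are contact terms $V,U_1,U_2,W,Y$, for every number of legs, such that the sum of tree graphs equals $M$ on all the configurations above.
\end{lemma}

\begin{proof}
Use induction on the number of legs. Let $E$ be the sum of graphs with at least one internal line. It involves only vertices already defined. By locality, $M-E$ is a regular function divided by the product of the open channel invariants.

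Take a generic point of $k_S^2=0$ for an open channel. The two sides are on-shell configurations with fewer legs, and their types follow the pattern
\begin{equation}
V\to VV,\qquad U_i\to U_iV,\qquad W\to WV\text{ or }U_1U_2,\qquad Y\to YV\text{ or }VV .
\end{equation}
The residue of $E$ is the product of the full sums of graphs for the two sides. By induction it equals $\sum M_LM_R$, which is also the residue of $M$.

By lemma \ref{lem:red}, $M-E$ is then regular. Define the new vertex to be a contact term that restricts to it, (anti)symmetrized in identical particles.
\end{proof}

The vertices $V$ and $Y$ involve a choice, because their on-shell variables obey constraints from the minus components. Any choice will do. For $U_i$ and $W$ there is no such constraint.

Exchanges in the $P$ channel, where the light-cone gauge is singular, have been absorbed into $W$ and $Y$. The vertex $W$ plays the role of the boundary operator of \cite{JF}. It is the only vertex that depends on $z$.

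\subsection{Large shifts of the vertices}

If $U_1$ and $U_2$ are joined by one hard line, the coefficient of $1/z$ acts as a vertex on the remaining $m$ legs:
\begin{equation}\label{eq:K}
K(k_1,\dots,k_m)=\sum_{\emptyset\neq S\subsetneq\{1,\dots,m\}}\ \sum_{\rm states}\frac{U_1(S,\cdot)\,U_2(\cdot,S^c)}{2k_S^+}.
\end{equation}
Here the labels $1,\dots,m$ refer to the ordinary legs, and the dot denotes the hard line.

\begin{lemma}\label{lem:z}
Fix a state of legs 1 and 2, and suppose all tree amplitudes containing it are $\mathcal O(z^w)$ for an integer $w\geq-2$. Then $W$ has degree at most $w$ in $z$, and vanishes if $w<0$. If $w=-2$, then also $K=0$. These statements hold for off-shell ordinary legs.
\end{lemma}

\begin{proof}
In a configuration of type $W$, the variables $z,k_i^+,k_{i\perp}$ are restricted only by conservation of plus and transverse momentum. They are exactly the variables on which the off-shell vertices depend. By \eqref{eq:ab}, the bound on $M$ holds with $k_i^+,k_{i\perp}$ fixed. Lemma \ref{lem:rules} gives
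\begin{equation}\label{eq:split}
M=W+(\text{graphs with a smaller }W)+(\text{graphs with }U_1\text{ and }U_2).
\end{equation}
In the second class only the smaller $W$ depends on $z$. Each graph of the third class has a hard propagator and is $\mathcal O(1/z)$. The claims about the polynomial $W$ follow by induction on the number of legs.

For $w=-2$, the coefficient of $1/z$ in \eqref{eq:split} must vanish. It comes from graphs with exactly one hard line. It equals $K$ plus graphs made of a smaller $K$ and vertices $V$. Induction gives $K=0$.
\end{proof}

\section{BCFW shifts of gravity integrands from tree amplitudes}\label{sec:loops}

\begin{theorem}\label{th:lift}
Consider a theory of massless particles in $D\geq5$ with local, factorizing tree amplitudes. Fix a state of legs 1 and 2, and suppose all tree amplitudes containing it are $\mathcal O(z^w)$ for an integer $w\geq-2$. Then for every $n\geq4$ and $L\geq1$ there is an integrand, routed along shortest paths, with
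\begin{equation}
\mathcal I_n^L(z)=\mathcal O(z^w).
\end{equation}
For $w\geq-1$ the bound holds term by term and for every routing.
\end{theorem}

The proof occupies the next two subsections.

\subsection{The integrand and its cuts}

We first check that the rules of section \ref{sec:trees} apply to proper loop graphs. Suppose the plus momentum of a line or channel vanishes identically. Its momentum is then independent of the loop momenta, so it is the sum over a set of external legs. By genericity and properness it is $\pm P$.

Consider a proper graph without lines of momentum $\pm P$. Deleting a vertex splits it into branches. The loop-independent sums of momenta at that vertex are the sums over unions of branches. By properness, a branch either is a single external leg or contains at least two external legs. The vertex therefore has at most one channel of momentum $P$. This channel is formed either by legs 1 and 2 themselves or by one branch containing both. So each vertex has exactly one of the types $V,U_1,U_2,W,Y$.

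Define
\begin{equation}\label{eq:I}
\mathcal I=\sum_\Gamma\frac1{|\mathrm{Aut}\,\Gamma|}\ \frac{\sum_{\rm states}\prod_v(\text{vertex})_v}{\prod_e(k_e+f_e\,zq)^2},
\end{equation}
with the usual signs for fermions. The sum runs over the finitely many proper $L$-loop graphs without lines of momentum $\pm P$.

Now take a cut $G$. The graphs of \eqref{eq:I} that contract onto $G$ arise by replacing each vertex of $G$ by a tree without lines of vanishing plus momentum. Every such replacement is proper, by section \ref{sec:def}, so none is missing. The symmetry factors give each choice of trees weight one. By lemma \ref{lem:rules} the trees at $v$ sum to $M_v$. This is \eqref{eq:cut}, so $\mathcal I$ is an integrand.

\subsection{The large shift}

A routing changes only minus components, so it does not affect the numerators in \eqref{eq:I}. Every line has $k_e^+\not\equiv0$, so every hard propagator is $\mathcal O(1/z)$.

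If legs 1 and 2 meet at a vertex, the term is $\mathcal O(z^w)$ by lemma \ref{lem:z}. Otherwise its numerator is independent of $z$ and it has at least one hard line. This proves the theorem for $w\geq-1$.

Let $w=-2$ and route along shortest paths. Since $W=0$, only graphs $\Gamma$ with a single hard line $e$ need attention. Group them according to the contracted graph $H=\Gamma/e$, and use the loop momenta of $H$ throughout each group.

\emph{Suppose $H$ is proper.} Its merged vertex has type $W$. Every way of splitting this vertex as in \eqref{eq:K} gives a graph that occurs in \eqref{eq:I}. A proper graph has no line from a vertex to itself. The new line is therefore the only one joining the two new vertices, and so it is the unique shortest path. Hence the group contains all the splittings. Its coefficient of $1/z$ is the graph $H$, with weight $1/|\mathrm{Aut}\,H|$ and with $K$ at the merged vertex. This vanishes by lemma \ref{lem:z}.

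\emph{Suppose $H$ is improper.} The coefficient of $1/z$ is then a scaleless term with graph $H$. Multiply it by
\begin{equation}
\frac{q\cdot p_3}{\hat p_1\cdot p_3}=\frac1z+\mathcal O(z^{-2})
\end{equation}
and subtract it from \eqref{eq:I}. This changes no cut. In $H$ legs 1 and 2 share a vertex, so the shortest path is empty and the new term is correctly routed.

The resulting integrand is $\mathcal O(z^{-2})$. \qed

\begin{corollary}
In Einstein gravity in $D\geq5$, all the tree level bounds of \cite{AHK} hold for suitable integrands at every loop order and multiplicity. For $\varepsilon_1^{\mu\nu}=q^\mu q^\nu$ there is an integrand with
\begin{equation}\label{eq:bonus}
\mathcal I_n^L(z)=\sum_i\frac{\rho_i}{z-z_i},\qquad\sum_i\rho_i=0 .
\end{equation}
\end{corollary}

\begin{proof}
The first claim is theorem \ref{th:lift}. For the second we need the poles in $z$ to be simple.

The term containing a hard line $e$ has a higher pole only if other hard lines carry the same momentum as $e$. This happens when the path crosses a self-energy insertion. In that case \eqref{eq:bonus} is to be read with the full principal part at $z_i$ in the first sum, and with $\rho_i$ its residue. In all cases, a rational function which is $\mathcal O(z^{-2})$ is the sum of its principal parts, and its residues add up to zero.
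\end{proof}

\subsubsection*{Comments}

The second equation in \eqref{eq:bonus} is a bonus relation of the kind asked for in \cite{BI}, at the level of residues.

Other tree level bounds transfer in the same way. Examples are the bounds for gravity and supergravity with matter \cite{Cheung} and the tree level bounds for double copies discussed in \cite{BI}. Four-dimensional theories obtained by dimensional reduction, such as $\mathcal N=8$ supergravity, are covered by restricting the momenta.

\section{BCFW shifts of local integrands}\label{sec:local}

The linear poles of \eqref{eq:I} cancel on every cut, so one might hope to remove them altogether. This section shows that the bound would be lost.

Consider a two-derivative theory of one graviton, possibly coupled to scalars, forms, spinors and gravitini. Take four external gravitons, and choose $\bar q$ orthogonal to all four momenta. This is possible because $q$ does not lie in their span. Choose polarizations such that
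\begin{equation}\label{eq:pol}
\varepsilon_1=\varepsilon_2\perp p_1,p_2,q,\bar q,\qquad
\varepsilon_3,\varepsilon_4\perp q,\qquad
(\varepsilon_1\cdot\varepsilon_2)(\varepsilon_3\cdot\varepsilon_4)\neq0 ,
\end{equation}
where the dots contract both indices. For these polarizations the behavior argued for in \cite{BI} is $z^2$ at all loop orders.

\begin{theorem}\label{th:local}
Let $D\geq6$ and $L\geq8$. If a local integrand for this amplitude is routed along shortest paths and is $\mathcal O(z^w)$, then
\begin{equation}\label{eq:opt}
w\geq2\lfloor L/2\rfloor+2 .
\end{equation}
This holds for any choice of loop momenta and any treatment of ties. In Einstein gravity the bound is attained.
\end{theorem}

The mechanism is simple. Local ladder numerators must have the large growth familiar from eikonal scattering \cite{tHooft}. In a tree amplitude this growth cancels in the sum over orderings of the rungs. In a loop graph, strongly crossed rungs provide a shortcut. Those orderings are routed differently and can no longer take part in the cancellation.

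Throughout the proof $R=L+1\geq9$ is the number of rungs.

\subsection{Aligning the loop momenta}\label{sec:align}

Different terms may use unrelated loop momenta, so we first pass to a cut. Let $\Phi$ be the irreducible variety of null momenta $r_1,\dots,r_R$ with $\sum r_a=P$.

Suppose a loop-dependent combination $\sum c_ar_a+v$, with $v$ external, is null on all of $\Phi$. Choose $a,b$ with $c_a\neq c_b$ and set all other $r$ to zero. The condition then forces $v\propto P$, so $v$ can be absorbed into the coefficients. The same restriction for an arbitrary pair now gives $c_ac_bP^2=0$. The combination is therefore a multiple of a single $r_a$.

Consider any $z$-independent unimodular affine change of variables from the $\ell_j$ to $r_1,\dots,r_L$. Near a generic point of $\Phi$ the $r_a^2$ are independent coordinates. By the previous paragraph, the coefficients of the large $z$ expansion of each term have no other poles there. Take the residue at $r_1^2=\dots=r_R^2=0$. This preserves the bound $\mathcal O(z^w)$.

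A term contributes only if it has soft lines with all the momenta $\pm r_a$. These span the loop momenta, so the other lines contain no cycle. Contracting the other lines leaves $R$ lines and $R-1$ loops, and hence two vertices. The graph thus consists of two trees joined by the $r_a$, with legs $1,2$ on one and legs $3,4$ on the other. The poles in the $r_a^2$ are simple.

Now sum over all changes of variables. Only finitely many contribute. The result is a function on $\Phi$,
\begin{equation}\label{eq:C}
C(z;r)=\mathcal O(z^w).
\end{equation}
It is the $R$-particle cut in the $P$ channel, restricted to those contributions in which no cut line is hard.

\subsection{Isolating the ladders}

The transverse space has dimension at least four. In a four-dimensional subspace take generic spinors and generic numbers $\gamma_a$, and set
\begin{equation}
t_a=\gamma_a\,\lambda_{\lceil a/2\rceil}\tilde\lambda_{\lfloor a/2\rfloor},\qquad a=0,\dots,R .
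\end{equation}
Then $t_a\cdot t_b=0$ exactly when $|a-b|\leq1$. By our choice of $\bar q$, the vectors $p_{3\perp}$ and $p_{4\perp}$ are null and have nonzero product. A transverse rotation and a rescaling therefore achieve $t_0=p_{3\perp}$ and $t_R=-p_{4\perp}$. Define a family of points in $\Phi$ by
\begin{equation}\label{eq:fam}
r_a=r_a^0+x_a\bar q,\qquad r_a^0=t_a-t_{a-1},\qquad\sum_ax_a=0 .
\end{equation}

The soft channel invariants of the two trees are $r_J^2$ and $(p_3+r_J)^2$, for subsets $J$ of the rungs. They do not depend on $x$. The invariants
\begin{equation}\label{eq:rail}
(p_3+r_1+\dots+r_a)^2,\qquad a=1,\dots,R-1,
\end{equation}
vanish. Each of the others is the square of a signed sum of $t$'s that includes two non-adjacent indices, so it is nonzero for generic $\gamma_a$. For the same reason
\begin{equation}\label{eq:Pr}
P\cdot r_1^0=t_R\cdot t_1-t_R\cdot t_0\neq0 .
\end{equation}
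The hard invariants are
\begin{equation}
(\hat p_1-r_J)^2=y_J+m_J,\qquad y_a=-2zx_a,\qquad m_J=(p_1-r_J^0)^2 .
\end{equation}

Multiply $C$ by the invariants \eqref{eq:rail} and restrict to \eqref{eq:fam}. The coefficients of the large $z$ expansion are regular there for generic $x$, so the bound \eqref{eq:C} survives. The only remaining tree on the side of legs $3,4$ is the rail with the rungs in the order $1,\dots,R$. The result has the form
\begin{equation}\label{eq:F}
F(z,y)=\sum_T\frac{n_T(z,y)}{\prod_{J\ \text{hard in}\ T}(y_J+m_J)},
\end{equation}
where $T$ is the tree containing legs 1 and 2. \emph{By locality, $n_T$ is polynomial in $y$.}

Let $f(y)$ be the coefficient of $z^{2R}$ when $F$ is expanded at fixed $y$. Multiply $F$ by all $\mu=2^R-2$ factors $y_J+m_J$. This gives a polynomial in $y$ which is $\mathcal O(z^{w+\mu})$ at fixed $x$. The coefficient of a monomial of degree $d$ in $y$ is then $\mathcal O(z^{w+\mu-d})$. It can contain $z^{2R}$ only if $d\leq w+\mu-2R$. Hence
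\begin{equation}\label{eq:deg}
f(\lambda y)=\mathcal O(\lambda^{w-2R})\qquad\text{as }\lambda\to\infty .
\end{equation}

A tree $T$ has at most $R-1$ hard lines. It has exactly this number when the rungs attach to the hard path one at a time, in some order $\sigma=(\sigma_1,\dots,\sigma_R)$. Its hard denominators are then affine coordinates on the space $\sum y_a=0$. Expanding the numerator in them gives
\begin{equation}\label{eq:f}
f(y)=\sum_\sigma\frac{c_\sigma}{\prod_{j=1}^{R-1}(y_{\sigma[j]}+m_{\sigma[j]})}+(\text{terms with fewer poles}),
\end{equation}
where $\sigma[j]=\{\sigma_1,\dots,\sigma_j\}$ and the $c_\sigma$ are constants.

The $i$th and $j$th vertices of the hard path are also joined by a detour through the other rail, of length $|\sigma_i-\sigma_j|+2$. Since the hard path is a shortest one, $c_\sigma=0$ unless
\begin{equation}\label{eq:short}
|\sigma_i-\sigma_j|\geq j-i-2\qquad\text{for all }i<j .
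\end{equation}

\subsection{The planar ladders}\label{sec:ladder}

If $\sigma$ is the identity or its reverse, the graph is a planar ladder. Its rail is the unique shortest path, so all terms with this graph occur in \eqref{eq:F}. Where the hard denominators vanish, $n_T$ therefore equals the maximal cut \eqref{eq:cut}. At that point $y$ is fixed, so $x=\mathcal O(1/z)$.

Build the states of rung $a$ from the vectors
\begin{equation}\label{eq:basis}
\bar q,\qquad e,\qquad q-x_a\bar r_a .
\end{equation}
Here $\bar r_a$ is transverse and null with $\bar r_a\cdot r_a^0=1$, and $e$ is transverse and orthogonal to $r_a^0$ and $\bar r_a$.

Apply the boost $q\to q/z$, $\bar q\to z\bar q$ to the hard rail. All its momenta become independent of $z$, and $\varepsilon_1,\varepsilon_2$ are unchanged. The vectors \eqref{eq:basis} become $z$, $1$ and $1/z$ times fixed vectors, and spinors scale as $z^{\pm1/2}$. Each rung thus contributes at most $z^2$, and only the graviton state $\bar q^\mu\bar q^\nu$ reaches this power. The other rail has a finite limit, in which the conjugate state becomes $q^\mu q^\nu$.

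The couplings of these two states are those used in \eqref{eq:warm}, with reference vectors $\bar q$ and $q$ respectively. Each hard vertex gives $\kappa z^2$ and each soft vertex gives $\kappa(q\cdot p_3)^2$, times the identity on the gravitons of the rail. Therefore
\begin{equation}\label{eq:c}
c_{\rm id}=c_{\rm rev}=c\equiv(\kappa\,q\cdot p_3)^{2R}(\varepsilon_1\cdot\varepsilon_2)(\varepsilon_3\cdot\varepsilon_4)\neq0 .
\end{equation}
The values of the other $c_\sigma$ will not be needed.

\subsection{Absence of cancellations}

Call $\sigma$ \emph{forward} if $\sigma_1<\sigma_R$. Condition \eqref{eq:short} is invariant under reversing $\sigma$.

\begin{lemma}\label{lem:pos}
Let $R\geq9$. There is a real point $y^*$ with $\sum y_a^*=0$ such that $y^*_{\sigma[j]}>0$ for every forward $\sigma$ obeying \eqref{eq:short} and every $j=1,\dots,R-1$.
\end{lemma}

The proof is in appendix \ref{app:pos}. After a small perturbation, $y_J^*\neq0$ for all nonempty proper $J$.

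Expand $f$ at large $y$ into homogeneous parts $f_d$ of degree $d$. Consider their inverse Laplace transforms as distributions in $\xi$,
\begin{equation}
\hat f_d(\xi)=\int_{y^*+i\mathbb R^{R-1}}\frac{d^{R-1}y}{(2\pi i)^{R-1}}\ e^{\xi\cdot y}f_d(y).
\end{equation}
This is the standard device behind the Jeffrey-Kirwan residue \cite{JK,BV}. The terms of \eqref{eq:f} contribute as follows.
\begin{itemize}
\item A term with fewer than $R-1$ poles is polynomial along some real direction. Its transform is supported on a hyperplane.
\item A forward $\sigma$ gives sums of monomials $\prod_jy_{\sigma[j]}^{-s_j-1}$ with $s_j\geq0$. Write $\xi\cdot y=\sum_j\tau_j\,y_{\sigma[j]}$. By lemma \ref{lem:pos}, the transform is $\prod_j\tau_j^{s_j}/s_j!$ if all $\tau_j>0$ and is zero otherwise. It is thus supported in the chamber $\xi_{\sigma_1}\geq\dots\geq\xi_{\sigma_R}$.
\item For the remaining $\sigma$, use $y_J=-y_{J^c}$. The transform is supported in the chamber of the reversed ordering, which is forward.
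\end{itemize}
At a generic point with $\xi_1>\dots>\xi_R$, only the two planar ladders contribute. With $[j]=\{1,\dots,j\}$, their sum is
\begin{equation}
\frac c{\prod_j(y_{[j]}+m_{[j]})}+\frac{(-1)^{R-1}c}{\prod_j(y_{[j]}-m_{[j]^c})}.
\end{equation}

For odd $R$ this gives $\hat f_{1-R}=2c\neq0$. By \eqref{eq:deg}, $w-2R\geq1-R$, so $w\geq L+2$.

For even $R$ it gives
\begin{equation}
\hat f_{-R}=-c\sum_j\tau_j\,\big(m_{[j]}+m_{[j]^c}\big).
\end{equation}
The bracket for $j=1$ is $(p_1-r_1^0)^2+(p_2-r_1^0)^2=-2P\cdot r_1^0$, which is nonzero by \eqref{eq:Pr}. Hence $w-2R\geq-R$, so $w\geq L+1$. The two cases together are \eqref{eq:opt}.

\subsection{Feynman graphs attain the bound}

Take the proper Feynman graphs of Einstein gravity in de Donder gauge, including ghosts. They form a local integrand. A graph has $\nu\leq2L+2$ vertices, and its numerator has degree $2\nu$ in the momenta.

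By \eqref{eq:pol}, a factor $zq$ survives only if it is contracted with a momentum other than $zq$. The numerator therefore has degree at most $\nu$ in $z$. If the hard path has $h$ vertices, the degree is also at most $2h$. There are $h-1$ hard propagators, so the exponent of the term is at most
\begin{equation}
\min(2L+2,\,2h)-(h-1)\leq L+2 .
\end{equation}
This settles even $L$.

Equality requires $h=L+1$, with every momentum at the hard vertices replaced by $\pm zq$. Choose as loop momenta the lines outside a spanning tree that contains the hard path. The coefficient of $z^{L+2}$ then depends on $p_1$ and $p_2$ only through $P$. Now average the integrand with its image under the exchange of legs 1 and 2. As $\varepsilon_1=\varepsilon_2$, this exchange is $p_1\leftrightarrow p_2$, $z\to-z$. For odd $L$ the leading coefficient cancels and $\mathcal O(z^{L+1})$ remains. This completes the proof of theorem \ref{th:local}. \qed

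\subsubsection*{Comments}

The double copy of local numerators is local. So from eight loops on, even if local color-dual numerators exist, their double copy does not have the scaling proposed in \cite{BI}.

The tension is visible earlier in the gauge theory numerators. For gluons the argument of section \ref{sec:ladder} gives one power of $z$ per rung. A local ladder numerator routed along its rail therefore grows at least as $z^{L+1}$, for every $L\geq1$. The $\mathcal O(z)$ numerators of \cite{BI} must be nonlocal.

The routing hypothesis in theorem \ref{th:local} is essential. Give the Feynman graphs above a generic flow. All $\nu+L-1$ lines are then hard, except those of momentum $\pm P$. There are at most $L+1$ of these, since any two are separated by a loop. Each term has exponent at most $\nu-(\nu+L-1)+(L+1)=2$.

For this amplitude in Einstein gravity one can thus have any two of locality, shortest-path routing and loop-independent growth, but not all three.

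\section{Discussion and conclusion}\label{sec:disc}

Gravity integrands with the large shift behavior of trees exist at every loop order. Their construction uses only tree amplitudes, so color-kinematic duality at loop level is not needed for these cancellations. What is needed, with the customary routing, is some nonlocality in the loop momenta. Without it, at eight or more loops, no integrand for the amplitude of section \ref{sec:local} does better than symmetrized Feynman graphs.

Both theorems concern integrands, characterized by their unitarity cuts. We have not studied prescriptions for integrating the linear poles. The large $z$ limit does not commute with loop integration \cite{Boels}, so nothing follows directly about integrated amplitudes or about the ultraviolet estimates of \cite{BI}. Theorem \ref{th:lift} is not proven for strictly four-dimensional theories without a higher-dimensional parent. The threshold $L\geq8$ in theorem \ref{th:local} comes from lemma \ref{lem:pos} and need not be optimal.

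Three questions remain open. The first is the lowest loop order at which locality and tree-like scaling conflict. The second is whether the residues in \eqref{eq:bonus} can be expressed through integrands of lower loop order, which would give a closed recursion relation for gravity. The third is whether linear poles of the kind used here also suffice to evade the obstructions of \cite{EMP,Sung}, so that \eqref{eq:I} could be written as a double copy after all.

\appendix

\section{Factorization hypersurfaces}\label{app:red}

Here lemma \ref{lem:red} is proven. Start with type $V$. Apart from linear conservation laws, the only constraint is $\sum_i\omega(k_i)=0$. For a channel put $\omega_S=\sum_{i\in S}\omega(k_i)-\omega(k_S)$. Then
\begin{equation}
k_S^2=2k_S^+\,\omega_S,\qquad\sum_i\omega(k_i)=\omega_S+\omega_{S^c}.
\end{equation}
Writing $k_{i\perp}=(k_i^+/k_S^+)\,k_{S\perp}+u_i$ for $i\in S$ gives
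\begin{equation}
\omega_S=-\sum_{i\in S}\frac{u_i^2}{2k_i^+},\qquad\sum_{i\in S}u_i=0 .
\end{equation}
This quadratic form is nondegenerate because $k_S^+\neq0$. Its rank is $(|S|-1)(D-2)\geq3$, so it is irreducible.

The forms $\omega_S$ and $\omega_{S^c}$ depend on disjoint sets of independent variables. For every value of the plus momenta, the locus $k_S^2=0$ is therefore a product of two reduced irreducible quadrics and a linear space. So $k_S^2$ generates a prime ideal. The locus is singular exactly where all momenta in $S$, or all in $S^c$, are parallel. Different channels thus give different primes, and their product generates a radical ideal.

Next let $X$ be the variety of null momenta that sum to zero and have no vanishing partial sum. It is covered by charts of type $V$, for varying reference vectors. The channel hypersurfaces on $X$ therefore have no common component, and their union is reduced.

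The other types are slices of $X$. Map $X$ to the momentum of one leg for $U_i$, to the momenta of two legs with nonzero product for $W$, or to a non-null channel momentum for $Y$. Lorentz transformations and rescalings act transitively on the target, and they preserve the channel hypersurfaces. Locally, $X$ with its hypersurfaces is thus the product of a fiber and the target, so the fiber inherits both properties.

The variety of type $Y$ is an open subset of a fiber. By the null rotations of section \ref{sec:lc}, those of types $U_i$ and $W$ are open subsets of a fiber times the affine space of $\alpha$, $\beta$ or both. The two properties hold on all of them. Divisibility now follows from the Nullstellensatz. \qed

\section{Orderings without shortcuts}\label{app:pos}

Here lemma \ref{lem:pos} is proven. Take $y_a^*=\frac{R+1}2-a$, and let $\sigma$ be forward and obey \eqref{eq:short}. The pair $(1,R)$ gives $\sigma_R\geq\sigma_1+R-3\geq R-2$. Hence $\sigma_i-\sigma_R\leq2$ for all $i$.

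For $i\leq R/2$ we have $R-i\geq5$, so $|\sigma_R-\sigma_i|\geq R-i-2\geq3$. It follows that $\sigma_i<\sigma_R$, and therefore
\begin{equation}
\sigma_i\leq\sigma_R-(R-i-2)\leq i+2 .
\end{equation}
For $j\leq R/2$ this gives
\begin{equation}
y^*_{\sigma[j]}\geq\sum_{i=1}^j\Big(\frac{R+1}2-i-2\Big)=\frac{j\,(R-j-4)}2>0 .
\end{equation}

For $j>R/2$, apply this result to the permutation $i\mapsto R+1-\sigma_{R+1-i}$, which is also forward and obeys \eqref{eq:short}. It shows that the last $R-j$ entries of $\sigma$ have negative total $y^*$. Since the full sum is zero, $y^*_{\sigma[j]}>0$. \qed

\end{document}
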